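\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{convention}[definition]{Convention}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\MS}{\mathcal{MS}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\TEXP}{\textsc{2ExpTime}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\title{Logics of Metric Spaces without Doughnuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics of metric spaces describe regions by operators such as `somewhere at distance less than~$a$'. They are undecidable in the presence of \emph{doughnut} operators, which bound a distance from both sides, and decidability has been known only for particular combinations of the remaining operators. We show that the logic with all five comparisons $<,\le,=,\ge,>$, nominals and general TBoxes is decidable and has the finite model property, and we determine the complexity for every choice of comparisons. With parameters in binary, satisfiability is \EXP-complete without exact distances and \TEXP-complete with them. Adding any interval-defined operator of a different shape makes the logic undecidable. The upper bounds treat distances to concepts as non-expansive truth values and adapt the grid and threshold technique of non-expansive fuzzy~$\ALC$.
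\end{abstract}

\section{Introduction}

Logics of metric spaces (surveyed in~\cite{KWZ05}) are concept languages for spatial and similarity-based knowledge. Their concepts denote subsets of a metric space. For instance, $\exists^{\le 2}\,\mathsf{Shop}$ holds at the points that have a shop within distance~$2$, and $\neg\exists^{>5}\,\mathsf{Shop}$ at the points that have all shops within distance~$5$. The main design decision is which conditions on distances the operators may impose.

The full language $\MS$ of Kutz et al.~\cite{KutzEA03} includes doughnut operators, which ask for a distance between $a$ and~$b$. It matches two-variable first-order logic over metric spaces and is undecidable. Two smaller languages are known to behave well. The operators $\exists^{<a}$ and $\exists^{\le a}$ give an \EXP-complete logic, even with binary parameters~\cite{WZ03,WZ05}. The operators $\exists^{\le a}$ and $\exists^{>a}$ give a decidable logic with the finite model property, for which the known upper bound is non-deterministic exponential time with unary parameters~\cite{KutzEA03,KWZ05}. This leaves three questions. What is the complexity of the latter logic? Does decidability survive when strict and non-strict operators for `near' and `far' are mixed? What happens with the exact distance operators $\exists^{=a}$? The status of these fragments is among the problems going back to~\cite{KutzEA03,KWZ05}, and to our knowledge it has remained open.

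We answer all three questions, using an idea from fuzzy description logic. Gebhart, Schr\"oder and Wild~\cite{GSW25} obtain an \EXP{} bound for non-expansive fuzzy $\ALC$ in two steps. They round truth values to a grid that has one extra value in each gap. They then replace each inequality between truth values by a threshold separating the two sides. Although $\MS$ is two-valued, the least and the greatest distance from a point to a concept are non-expansive functions of the point, and both steps can be adapted to these functions. The rounding now has to respect the triangle inequality. The thresholds turn a condition on all pairs of points into a condition on single points. Exact distances need a further argument, based on the convexity of a suitable set of metrics.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Set $O\neq\emptyset$ of comparisons & with nominals & without nominals\\
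\midrule
$O\subseteq\{<,\le,\ge,>\}$ & \EXP & \EXP\\
$\{=\}\subseteq O\subseteq\{\le,=,\ge\}$ & \TEXP & \EXP\\
$\{=,<\}\subseteq O$ or $\{=,>\}\subseteq O$ & \TEXP & \TEXP\\
\bottomrule
\end{tabular}
\caption{Satisfiability over general TBoxes, with rational parameters in binary. All entries are completeness results.}
\label{tab}
\end{table}

Our main result is the classification in Table~\ref{tab} (Theorems~\ref{thm:upper}--\ref{thm:2exp}). All these logics have the finite model property, and all are \EXP-complete if parameters are natural numbers in unary. We also show that the language cannot be enlarged by further intervals of distances: every such operator is either of a shape that the language already expresses or causes undecidability (Theorem~\ref{thm:undec}). The upper bounds are proved in the main text. The two longer reductions are outlined there and carried out in the appendix.

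\paragraph{Further related work}
Axiomatizations of distance logics are given in~\cite{KutzEA02,Kutz07}. Ball operators have been combined with topological closure~\cite{WZ05}, and there are logics that compare distances~\cite{SWZ10}; we do not treat these extensions. Recent work concerns Euclidean spaces~\cite{AgnewEA25} and connectedness~\cite{HS26}, whereas we work over the class of all metric spaces. Keeping track of numerical distance bounds for subconcepts already underlies~\cite{WZ03,WZ05}. Our algorithm is a form of type elimination~\cite{Pratt79}, and a global guess that handles a constraint on all pairs of points also occurs in Boolean modal logic~\cite{LS02}. Our lower bound on distances is the one from the Fr\'echet embedding, and finite covers without short cycles are a standard tool of modal model theory~\cite{Otto04}. The undecidability proof refines the tiling method of~\cite{KutzEA03}.

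\section{Logics of Metric Spaces}

We first fix the language and then reduce satisfiability to spaces with finitely many distances.

\begin{convention}
We let ${\triangleleft}$ range over $\{<,\le\}$, ${\triangleright}$ over $\{>,\ge\}$, and ${\bowtie}$ over all five comparisons. Parameters are non-negative rationals, written as fractions in binary unless stated otherwise. We put $[N]=\{0,\dots,N\}$.
\end{convention}

\begin{definition}
\begin{enumerate}
\item \emph{Concepts} are built from atomic concepts $p$ and nominals $o$ by
\[ A,B ::= p \mid o \mid \neg A \mid A\sqcap B \mid \exists^{\bowtie a}A. \]
We write $\exists$ for $\exists^{\ge 0}$ and define $\sqcup$ as usual.
\item An \emph{interpretation} $\mathcal I$ is a non-empty metric space $(\Delta,d)$ with a subset $p^{\mathcal I}$ for each $p$ and a singleton $o^{\mathcal I}$ for each $o$. The Boolean connectives are classical, and
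\[ (\exists^{\bowtie a}A)^{\mathcal I}=\{x\in\Delta\mid d(x,y)\bowtie a\text{ for some }y\in A^{\mathcal I}\}. \]
\item A \emph{TBox} $\mathcal T$ is a finite set of inclusions $A\sqsubseteq B$. A concept is \emph{$\mathcal T$-satisfiable} if it is non-empty in some interpretation in which all these inclusions hold.
\item For a non-empty set $O$ of comparisons, $\MS[O]$ is the logic with nominals, TBoxes, $\exists$, and the operators $\exists^{\bowtie a}$ for ${\bowtie}\in O$. Its nominal-free part is $\MS_0[O]$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:nominals}
An inclusion $A\sqsubseteq B$ amounts to the conjunct $\neg\exists(A\sqcap\neg B)$. A nominal $o$ amounts to an atomic concept together with the conjunct $\exists o\sqcap\neg\exists(o\sqcap\exists^{>0}o)$. Assertions about named points and their distances can be written using nominals and~$\exists$.
\end{remark}

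\begin{example}
Consider the TBox
\[ \mathsf{Depot}\sqsubseteq\neg\exists^{>5}\mathsf{Shop}\sqcap\exists^{\ge7}\mathsf{Home},\qquad \mathsf{Home}\sqsubseteq\exists^{\le2}\mathsf{Shop}. \]
The concept $\mathsf{Depot}$ is satisfiable: place a depot, a shop and a home at the points $0$, $5$ and $7$ of the real line. It becomes unsatisfiable if $\le2$ is changed to $<2$. Moreover, the TBox entails $\mathsf{Depot}\sqsubseteq\exists^{=7}\mathsf{Home}$, although it mentions no exact distance. Such forced distances are the main difficulty in reasoning with $\exists^{=a}$.
\end{example}

Rounding non-integer distances to the midpoints of their gaps, as is done for truth values in~\cite{GSW25}, does not yield a metric: the triangle $0.9,0.9,1.8$ would become $0.5,0.5,1.5$. We let the extra grid value move from gap to gap instead.

\begin{lemma}\label{lem:grid}
From a concept and a TBox one can compute in polynomial time a number $N\ge2$ and a nominal-free concept $C$, with integer parameters below $N$ and without $\exists^{=0}$, such that the following hold.
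\begin{enumerate}
\item Every model of $C$ yields a model of the input with the same points.
\item If the input is satisfiable, then $C$ has a model with all distances in $[N]$.
\end{enumerate}
The only new operators in $C$, up to scaling, are $\exists$ and, if the input has nominals, $\exists^{>0}$. If the input has natural parameters in unary, then $N$ is polynomial.
\end{lemma}

\begin{proof}
Apply Remark~\ref{rem:nominals}, replace $\exists^{=0}A$ by $A$, and multiply all parameters by the product of the denominators. Let $K$ be one more than the largest resulting parameter ($K=1$ if there is none). Multiply all parameters by $K+1$ to obtain $C$, and put $N=K(K+1)$. Claim~1 follows by rescaling.

For Claim~2, take a model $(\Delta,d)$ of the concept before the last multiplication. We can replace $d$ by $\min(d,K)$, since all parameters are below $K$. Define $h\colon[0,K]\to[N]$ by
\[ h(r)=\begin{cases}(K+1)r&\text{if $r$ is an integer,}\\ K\lceil r\rceil&\text{otherwise.}\end{cases} \]
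For $1\le k\le K$ we have $(K+1)(k-1)<Kk<(K+1)k$. Hence $r\bowtie a$ iff $h(r)\bowtie(K+1)a$ for all $a\in[K]$, and it suffices to show that $h\circ d$ satisfies the triangle inequality.

Let $r\le r_1+r_2$, and note that $h(r_i)\ge K\lceil r_i\rceil$. If $r$ is not an integer, then $h(r)=K\lceil r\rceil\le K\lceil r_1\rceil+K\lceil r_2\rceil$. If all three numbers are integers, the claim is clear. In the remaining case $r$ is an integer with $r<\lceil r_1\rceil+\lceil r_2\rceil$, so $h(r)\le K(r+1)\le K\lceil r_1\rceil+K\lceil r_2\rceil$.
\end{proof}

From now on we fix such $C$ and $N$. We let $\Sigma$ consist of the subconcepts of $C$ and their negations.

\section{Type Elimination with Distance Bounds}

We describe a point by its least and greatest distances to finitely many sets. Two such descriptions determine an interval of possible distances between the points.

\begin{definition}
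Let $L$ be a finite non-empty set of \emph{labels}.
\begin{enumerate}
\item An \emph{$L$-profile} $s$ consists of numbers $\lo_A(s),\hi_A(s)\in[N]$ for $A\in L$. We write $A\in s$ if $A\in L$ and $\lo_A(s)=0$.
\item We put $F_L=\{\lo_A,\hi_A\mid A\in L\}$, $\overline{\lo_A}=\hi_A$, $\overline{\hi_A}=\lo_A$, and
\[ \delta^-_L(s,t)=\max_{f\in F_L}|f(s)-f(t)|,\qquad \delta^+_L(s,t)=\min_{f\in F_L}\bigl(\bar f(s)+f(t)\bigr). \]
\item A set $S$ of profiles is \emph{coherent} if $\delta^-_L(s,t)\le\delta^+_L(s,t)$ for all $s,t\in S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\delta_L^-$ is a metric on profiles, $\delta_L^+$ is symmetric, and $\delta_L^+(s,u)\le\delta_L^+(s,t)+\delta_L^-(t,u)$.
\item If $A\in t$, then $\lo_A(s)\le\delta_L^-(s,t)$ and $\delta_L^+(s,t)\le\hi_A(s)$.
\item Take a metric space with distances in $[N]$ and a non-empty subset $X_A$ for each $A\in L$. Give each point $x$ the profile $s_x$ that records the least and the greatest distance from $x$ to a point of $X_A$. Then $A\in s_x$ iff $x\in X_A$, and
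\[ \delta_L^-(s_x,s_y)\le d(x,y)\le\delta_L^+(s_x,s_y). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~1 is immediate from the definitions, and Claim~2 follows by taking $f=\lo_A$. In Claim~3, the lower bound holds because minima and maxima of the non-expansive maps $d(-,z)$ are non-expansive. For the upper bound, let $z\in X_A$ be closest to $y$. Then $d(x,y)\le d(x,z)+d(z,y)\le\hi_A(s_x)+\lo_A(s_y)$. The same holds with $x$ and $y$ exchanged.
\end{proof}

Coherence is a condition on pairs, and there are too many sets of profiles to try them all. Separating thresholds remove this obstacle. Unlike in~\cite{GSW25}, they are chosen once for the whole model.

\begin{lemma}\label{lem:threshold}
A non-empty set $S$ of $L$-profiles is coherent iff there is a map $z\colon\{1,-1\}\times F_L\times F_L\to\{-2N,\dots,N\}$ such that every $s\in S$ satisfies
\begin{equation}\label{eq:z}
\sigma f(s)-\bar g(s)\;\le\; z(\sigma,f,g)\;\le\;\sigma f(s)+g(s)\qquad\text{for all }\sigma,f,g.
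\end{equation}
\end{lemma}

\begin{proof}
Coherence says that $\sigma(f(s)-f(t))\le\bar g(s)+g(t)$ for all $\sigma,f,g$ and all $s,t\in S$. Equivalently, $\sigma f(s)-\bar g(s)\le\sigma f(t)+g(t)$. This follows from~\eqref{eq:z}. Conversely, let $z(\sigma,f,g)$ be the maximum of the left-hand side over $s\in S$.
\end{proof}

The labels will be the non-empty concepts in $\Sigma$, possibly together with some auxiliary labels. We always assume that $L_0=L\cap\Sigma$ is non-empty, and write $\delta^-,\delta^+$ for the bounds computed from $L_0$ alone. On a coherent set we then have
\[ \delta^-\le\delta^-_L\le\delta^+_L\le\delta^+. \]

\begin{definition}
\begin{enumerate}
\item An $L$-profile $s$ is a \emph{type} if the following hold for all concepts in $\Sigma$ of the displayed forms:
\begin{itemize}
\item[(T1)] $\neg A\in s$ iff $A\notin s$; and $A\sqcap B\in s$ iff $A\in s$ and $B\in s$;
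\item[(T2)] $\exists^{\triangleleft a}A\in s$ iff $A\in L$ and $\lo_A(s)\mathrel\triangleleft a$;
\item[(T3)] $\exists^{\triangleright a}A\in s$ iff $A\in L$ and $\hi_A(s)\mathrel\triangleright a$.
\end{itemize}
\item A \emph{conflict} is a triple $(A,B,a)$ with $\{A,B\}=\{E,\neg\exists^{=a}E\}$ for some $\exists^{=a}E\in\Sigma$; note that $a\ge1$. Types $s,t$ \emph{clash at $a$} if $A\in s$ and $B\in t$ for some conflict $(A,B,a)$.
\item A \emph{link} in a set $S$ of types is a triple $(s,\ell,t)\in S\times\{1,\dots,N\}\times S$ such that $\delta_L^-(s,t)\le\ell\le\delta_L^+(s,t)$ and $s,t$ do not clash at $\ell$.
\item A type $s$ is \emph{supported} in $S$ if for each $\exists^{\bowtie a}A\in s$, either $0\bowtie a$ and $A\in s$, or there is a link $(s,\ell,t)$ in $S$ with $\ell\bowtie a$ and $A\in t$.
\item A \emph{certificate} is a coherent set $S$ of types, all supported in $S$, one of which contains $C$. It is \emph{plain} if $L=L_0$.
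\end{enumerate}
\end{definition}

Plain certificates suffice for the \EXP{} entries of Table~\ref{tab}. In general, the bounds $\delta^-$ and $\delta^+$ can force a forbidden exact distance between points that are not linked. The auxiliary labels detect this.

\begin{definition}
A \emph{mark} is a triple $(B,f,k)\in L_0\times F_{L_0}\times[N]$. A certificate is \emph{marked} if $L\setminus L_0$ consists of marks and each of its types $s$ satisfies the following, for every mark $m=(B,f,k)$:
\begin{itemize}
\item[(M1)] $m\in s$ iff $B\in s$ and $f(s)=k$;
\item[(M2)] if $m\in L$, $(A,B,a)$ is a conflict, $A\in s$ and $|f(s)-k|\ge a$, then $\lo_m(s)>a$;
\item[(M3)] if $m\in L$, $(A,B,a)$ is a conflict, $A\in s$ and $\bar f(s)+k\le a$, then $\hi_m(s)<a$.
\end{itemize}
\end{definition}

Our next aim is to build models from certificates. We consider finite sets $X$ with a type $s_x$ for each $x\in X$, and apply $\delta^\pm$, $\delta_L^\pm$ and `clash' to points via their types. A pseudometric $d$ on $X$ is \emph{bounded} if $\delta^-\le d\le\delta^+$.

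\begin{lemma}\label{lem:truth}
Let $d$ be a pseudometric on $X$, let some $s_x$ contain $C$, and suppose that for all $x,y\in X$ and $\exists^{\bowtie a}A\in\Sigma$:
\begin{itemize}
\item[(R1)] if $d(x,y)=0$, then $s_x$ and $s_y$ contain the same concepts;
\item[(R2)] if $\exists^{\bowtie a}A\in s_x$, then $A\in s_{x'}$ for some $x'$ with $d(x,x')\bowtie a$;
\item[(R3)] if $A\in s_y$ and $d(x,y)\bowtie a$, then $\exists^{\bowtie a}A\in s_x$.
\end{itemize}
Then $C$ has a model with at most $|X|$ points. If $d$ is bounded, then (R1) holds, and (R3) holds for all comparisons other than $=$. If no $x,y$ clash at $d(x,y)$, then (R3) holds for $=$.
\end{lemma}

\begin{proof}
Identify points at distance $0$, and let $p$ hold at $x$ iff $p\in s_x$; this is well defined by (R1). By induction, using (T1), (R2) and (R3), a concept $A\in\Sigma$ holds at $x$ iff $A\in s_x$.

Let $d$ be bounded. Then $d(x,y)=0$ implies $\delta^-(x,y)=0$, which gives (R1). If $A\in s_y$, then $\lo_A(s_x)\le d(x,y)\le\hi_A(s_x)$ by Lemma~\ref{lem:basic}(2), so (T2) and (T3) give (R3). The last claim follows from (T1) and the definition of a clash.
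\end{proof}

To realize exact distances, we arrange the links in a graph without short cycles.

\begin{lemma}\label{lem:graph}
For every certificate $S$ there is a finite undirected graph, with a type $s_x\in S$ at each vertex $x$ and a length on each edge, such that:
\begin{itemize}
\item[(G1)] every type in $S$ occurs, and $(s_x,\ell,s_y)$ is a link for each edge $xy$ of length $\ell$;
\item[(G2)] for each vertex $x$ and link $(s_x,\ell,t)$, some edge of length $\ell$ joins $x$ to a vertex of type $t$;
\item[(G3)] if $xy$ is an edge of length $\ell$, then this edge is the only walk from $x$ to $y$ of total length at most $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Free groups are residually finite. So there is a finite group $H$, with an element $g_e$ for each link $e$, in which no non-empty reduced word of length at most $N+1$ in the letters $g_e^{\pm1}$ equals~$1$. Take the vertex set $S\times H$, where $(s,h)$ has type $s$. For each link $e=(s,\ell,t)$ and each $h\in H$, join $(s,h)$ to $(t,hg_e)$ by an edge of length $\ell$. The reverse of a link is a link, so (G1) and (G2) hold.

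Reading the letters along a cycle gives a reduced word equal to $1$. Hence there is no cycle with at most $N+1$ edges, and in particular there are no loops or parallel edges. A walk as in (G3) has at most $N$ edges, so it must use the edge $xy$. Since lengths are positive, it uses nothing else.
\end{proof}

Fix such a graph, and let $\gamma$ be its shortest-path distance, with value $\infty$ between components. A pseudometric on the vertices is \emph{exact} if it assigns to every edge its length. By (G2) and support, exactness implies (R2). Exactness and boundedness are both preserved under convex combinations.

\begin{lemma}\label{lem:rho}
The maps $\rho=\min(\gamma,\delta^+)$ and $\rho_L=\min(\gamma,\delta^+_L)$ are exact bounded pseudometrics, and $\delta_L^-\le\rho_L\le\delta^+_L$.
\end{lemma}

\begin{proof}
We treat $\rho_L$; for $\rho$, replace $L$ by $L_0$. By (G1) and the triangle inequality we have $\gamma\ge\delta_L^-$, so $\rho_L\ge\delta_L^-$ by coherence. Exactness follows from (G1) and (G3). If $\rho_L$ agrees with $\gamma$ on both $(x,y)$ and $(y,z)$, the triangle inequality is inherited from $\gamma$. Otherwise, say $\rho_L(x,y)=\delta_L^+(x,y)$. Then Lemma~\ref{lem:basic}(1) gives
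\[ \rho_L(x,z)\le\delta_L^+(x,z)\le\delta_L^+(x,y)+\delta_L^-(y,z)\le\rho_L(x,y)+\rho_L(y,z).\qedhere \]
\end{proof}

The following lemma shows that each single clash can be avoided.

\begin{lemma}\label{lem:avoid}
Let the vertices $u,v$ clash at $a$.
\begin{enumerate}
\item There is an exact pseudometric $d$ with $d(u,v)\ne a$.
\item If $S$ is marked, then $d$ can also be chosen to be bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an exact integer-valued pseudometric $d$ with $d(u,v)=a$, add a shortcut of length $a-1$ between $u$ and $v$. This yields the pseudometric
\[ d'(x,y)=\min\{d(x,y),\ d(x,u)+a-1+d(v,y),\ d(x,v)+a-1+d(u,y)\} \]
with $d'(u,v)=a-1$. If $d'$ is not exact, then by integrality there is an edge $xy$ of length $\ell$ such that, with its ends named suitably,
\begin{equation}\label{eq:tight}
d(x,u)+d(u,v)+d(v,y)\le\ell.
\end{equation}
The three summands cannot all agree with $\gamma$. If they did, they would give a walk from $x$ via $u$ and $v$ to $y$, which by (G3) is the edge $xy$. As $a>0$, we would get $(u,v)=(x,y)$ and $a=\ell$. But by (G1), $x$ and $y$ do not clash at $\ell$.

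1. Take $d=\min(\gamma,N+1)$, which is exact. If $d(u,v)\neq a$, we are done. Otherwise $d'$ is exact, since the summands in~\eqref{eq:tight} would be at most $N$ and would therefore agree with $\gamma$.

2. Let $(A,B,a)$ be a conflict with $A\in s_u$ and $B\in s_v$. We distinguish three cases.

If $\delta^-(u,v)\ge a$, choose $f\in F_{L_0}$ with $|f(s_u)-f(s_v)|\ge a$. By (M1), the mark $m=(B,f,f(s_v))$ is in $s_v$. Lemma~\ref{lem:basic}(2) and (M2) give
\[ \rho_L(u,v)\ge\delta_L^-(u,v)\ge\lo_m(s_u)>a. \]

If $\delta^+(u,v)\le a$, choose $f\in F_{L_0}$ with $\bar f(s_u)+f(s_v)\le a$, and define $m$ in the same way. Now (M3) gives
\[ \rho_L(u,v)\le\delta_L^+(u,v)\le\hi_m(s_u)<a. \]

Finally, let $\delta^-(u,v)<a<\delta^+(u,v)$, and take $d=\rho$. If $d(u,v)\ne a$, we are done. Otherwise $d(u,v)=\gamma(u,v)=a$. The pseudometric $d'$ is bounded, because $d'\le d$ and $a-1\ge\delta^-(u,v)$. Suppose that it is not exact, so that~\eqref{eq:tight} holds. If $d(x,u)=\delta^+(x,u)$, then
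\[ \ell\le\delta^+(x,y)\le\delta^+(x,u)+\delta^-(u,v)+\delta^-(v,y)<d(x,u)+a+d(v,y)\le\ell, \]
a contradiction. The case $d(v,y)=\delta^+(v,y)$ is symmetric. So all three summands in~\eqref{eq:tight} agree with $\gamma$, which we have excluded.
\end{proof}

We can now prove completeness of certificates.

\begin{theorem}\label{thm:complete}
The concept $C$ has a finite model in each of the following cases.
\begin{enumerate}
\item $C$ does not use $=$ and has a plain certificate $S$. In this case $2|S|$ points suffice.
\item $C$ uses only $\le$, $=$ and $\ge$, and has a plain certificate.
\item $C$ has a marked certificate.
\end{enumerate}
\end{theorem}

\begin{proof}
We check the conditions of Lemma~\ref{lem:truth}.

1. Take two copies of $S$. Let $d$ be $\delta^-$ within each copy and $\delta^+$ between the copies. By coherence, $\delta^-\le d\le\delta^+$. Triangles within one copy are covered by Lemma~\ref{lem:basic}(1). If $x,y$ lie in one copy and $z$ in the other, then
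\[ d(x,y)\le\delta^-(x,z)+\delta^-(z,y)\le d(x,z)+d(z,y), \]
and $d(x,z)\le d(x,y)+d(y,z)$ by Lemma~\ref{lem:basic}(1). So $d$ is a bounded pseudometric. For (R2), consider a supporting link $(s,\ell,t)$. If $\ell\mathrel\triangleleft a$, use $t$ in the same copy, at distance $\delta^-(s,t)\le\ell$. If $\ell\mathrel\triangleright a$, use $t$ in the other copy, at distance $\delta^+(s,t)\ge\ell$.

For the other two cases, use the graph from Lemma~\ref{lem:graph}. For each of the finitely many triples $(u,v,a)$ such that $u,v$ clash at $a$, choose a pseudometric by Lemma~\ref{lem:avoid}. Consider the convex combinations $d$ of $\rho$ and these pseudometrics. For each triple, $d(u,v)-a$ is an affine function of the coefficients that does not vanish identically. A simplex is not covered by finitely many proper affine subspaces of its affine hull. Hence some combination $d_1$ is exact and avoids all clashes at once.

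2. The pseudometric $d_\varepsilon=(1-\varepsilon)\rho+\varepsilon d_1$ is exact. For $0<\varepsilon<1$ it satisfies (R1), because $\rho$ does. For each clash, $d_\varepsilon(u,v)=a$ holds for at most one $\varepsilon$. For $\le$ and $\ge$, condition (R3) is a finite set of strict inequalities $d(x,y)>a$ and $d(x,y)<a$. These hold for $\rho$, and hence for $d_\varepsilon$ with $\varepsilon$ small. Thus a suitable $d_\varepsilon$ satisfies (R1)--(R3).

3. Here all chosen pseudometrics are bounded. So $d_1$ is bounded as well, and it satisfies (R1)--(R3).
\end{proof}

Soundness follows from the rounding lemma.

\begin{theorem}\label{thm:sound}
If the input of Lemma~\ref{lem:grid} is satisfiable, then $C$ has both a plain and a marked certificate.
\end{theorem}

\begin{proof}
Take a model $\mathcal I$ of $C$ with distances in $[N]$. Let $L_0$ consist of the $A\in\Sigma$ for which $X_A=A^{\mathcal I}$ is non-empty. For a mark $m=(B,f,k)$, let $X_m$ be the set of points in $B^{\mathcal I}$ at which $f$ has value $k$. Take either $L=L_0$, or $L_0$ together with the marks $m$ for which $X_m\neq\emptyset$.

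Let $S$ be the set of profiles $s_x$ from Lemma~\ref{lem:basic}(3). It is coherent, and its elements are types because least and greatest distances are attained. No points $x,y$ clash at $d(x,y)$. So $(s_x,d(x,y),s_y)$ is a link whenever $x\ne y$, and every type is supported.

In the marked case, (M1) holds by construction. Let $m=(B,f,k)\in L$, let $(A,B,a)$ be a conflict, and let $x\in A^{\mathcal I}$. Every $y\in X_m$ satisfies
\[ |f(s_x)-k|\le d(x,y)\le\bar f(s_x)+k\qquad\text{and}\qquad d(x,y)\ne a. \]
Taking a closest $y$ gives (M2), and taking a farthest $y$ gives (M3).
\end{proof}

\begin{algorithm}[ht]
\caption{searching for a plain (respectively, marked) certificate}
\label{alg}
\KwIn{$C$ and $N$ as in Lemma~\ref{lem:grid}}
\ForAll{label sets $L$ of the required form and all maps $z$ as in Lemma~\ref{lem:threshold}}{
$S:=$ the set of types satisfying~\eqref{eq:z} (and, in the marked case, (M1)--(M3))\;
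\While{some $s\in S$ is not supported in $S$}{remove $s$ from $S$\;}
\If{$C\in s$ for some $s\in S$}{\Return{true}\;}
}
\Return{false}\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
The logic $\MS[<,\le,=,\ge,>]$ has the finite model property. Its satisfiability problem is in \TEXP, and in \EXP{} if parameters are natural numbers in unary. With binary parameters, satisfiability is in \EXP{} for $\MS[<,\le,\ge,>]$ and for $\MS_0[\le,=,\ge]$. Satisfiable inputs in $\MS[<,\le,\ge,>]$ have models of exponential size.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg} accepts iff a certificate of the required kind exists. Indeed, on acceptance $S$ is a certificate by Lemma~\ref{lem:threshold}. Conversely, by the same lemma every certificate is contained in the initial set $S$ for some $L$ and $z$. None of its types is ever removed, since support is monotone in $S$.

Let $\lambda$ bound the number of available labels. There are at most $2^\lambda$ label sets, and for each at most $(3N+1)^{8\lambda^2}$ maps $z$ and $(N+1)^{2\lambda}$ profiles. The running time is therefore $2^{O(\lambda^2\log N)}$ times a polynomial in the input size. For plain certificates we can take $\lambda=|\Sigma|$, and for marked ones $\lambda=|\Sigma|+2|\Sigma|^2(N+1)$. Both $|\Sigma|$ and $\log N$ are polynomial in the input size, and so is $N$ in the unary case. All claims now follow from Lemma~\ref{lem:grid} and Theorems~\ref{thm:complete} and~\ref{thm:sound}.
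\end{proof}

\section{Lower Bounds}

The first lower bound is routine, and for ball operators it is known~\cite{WZ03}. We include a proof that covers every comparison.

\begin{theorem}\label{thm:exp}
For every $O\neq\emptyset$, satisfiability in $\MS_0[O]$ is \EXP-hard, already with parameters in $\{1,2\}$.
\end{theorem}

\begin{proof}
Satisfiability in $\ALC$ with one role $R$ and a TBox is \EXP-hard~\cite{Schild94}. By naming subconcepts, we can assume that $A$ is atomic in each $\exists R.A$. Pick ${\bowtie}\in O$ and $a\in\{1,2\}$ such that exactly one $r\in\{1,2\}$ satisfies $r\bowtie a$. Add inclusions stating that fresh atoms $e_0,e_1,e_2$ partition the domain, and replace $\exists R.A$ by
\[ \bigsqcup_{i\in\mathbb Z_3}\bigl(e_i\sqcap\exists^{\bowtie a}(e_{i+1}\sqcap A)\bigr). \]
A metric model yields an $\ALC$ model, in which $xRy$ holds iff $d(x,y)\bowtie a$ and, for some $i$, $x$ satisfies $e_i$ and $y$ satisfies $e_{i+1}$. Conversely, take a tree model and let $e_i$ hold at the depths congruent to $i$ modulo~$3$. Put adjacent nodes at distance $r$ and all other pairs of distinct nodes at distance $3-r$. This is a metric model.
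\end{proof}

\begin{theorem}\label{thm:2exp}
Satisfiability is \TEXP-hard in each of $\MS[=]$, $\MS_0[=,<]$ and $\MS_0[=,>]$.
\end{theorem}

\begin{proof}[Proof sketch]
We simulate an alternating machine with $M=2^n$ tape cells. Configurations are written one after another along paths with steps of length $1$. Four nominals, or the operator $\exists^{<2M}$, force any two consecutive configurations to lie on a geodesic. Corresponding cells are then exactly $M$ apart, so $\exists^{=M}$ can check the transitions. The full proof is in Appendix~\ref{app:2exp}.
\end{proof}

Theorems~\ref{thm:upper}--\ref{thm:2exp} establish Table~\ref{tab}. We finally consider further operators. Let $I\subseteq[0,\infty)$ be a finite union of intervals with rational endpoints, where single points and unbounded intervals are allowed. Let $\exists^IA$ hold at $x$ if $d(x,y)\in I$ for some $y\in A^{\mathcal I}$. We call $I$ \emph{tame} if it is the union of an initial segment, a final segment and a finite set, any of which may be empty.

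\begin{theorem}\label{thm:undec}
If $I$ is tame, then $\exists^I$ is definable in $\MS[<,\le,=,\ge,>]$. Otherwise, satisfiability in $\MS_0[\le]$ extended with the single operator $\exists^I$ is undecidable.
\end{theorem}

\begin{proof}[Proof sketch]
In the tame case, $\exists^IA$ is a finite disjunction of concepts $\exists^{\bowtie a}A$. Otherwise $I$ contains a proper interval $[\alpha,\beta]$ with non-members of $I$ on both sides. If distances in $I$ are forbidden, then two points that start below distance $\alpha$ and move in small steps cannot cross this interval. This keeps the columns of a grid aligned and permits a reduction from tiling. The full proof is in Appendix~\ref{app:undec}.
\end{proof}

\section{Conclusion}

The logic of metric spaces is decidable, with the finite model property, as soon as doughnut operators are left out. Operators for `near' and `far' can be combined freely within \EXP. Exact distances cost one further exponential precisely when nominals or a strict comparison are available and parameters are binary. The upper bounds rest on viewing distances to concepts as non-expansive quantities that can be rounded and separated by thresholds.

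Our rounding makes every space discrete, so the method does not directly apply to the closure operator of~\cite{WZ05}. Whether that operator can be added to the logics in Table~\ref{tab} at no cost is left open here, as is the optimal size of finite models in the presence of exact distances.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:2exp}}\label{app:2exp}

By Remark~\ref{rem:nominals}, hardness of $\MS_0[=,>]$ follows from that of $\MS[=]$. We treat $\MS[=]$ and $\MS_0[=,<]$ together.

\paragraph{The machine}
Alternating exponential space equals \TEXP~\cite{CKS81}. Fix a machine for a \TEXP-hard language that, on a non-empty input $w$, stays within $M=2^n>|w|$ cells, where $n\ge2$ is polynomial in $|w|$. We make the usual assumptions. Every computation halts. Each configuration has two successors, numbered $0$ and $1$, and halting configurations are their own successors. Configurations at even times are existential and those at odd times are universal. Thus $w$ is accepted iff there is an infinite \emph{strategy tree} of non-rejecting configurations that starts at the initial one and contains one successor at even times and both successors at odd times.

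Configurations are words in $\Lambda^M$, with the state written into the scanned cell. Letter $i$ of successor $j$ is a fixed function $\mathit{next}_j$ of letters $i-1,i,i+1$, where $\#$ stands for a position outside the tape.

\paragraph{The TBox}
We call the points satisfying an atom $\mathsf{Node}$ \emph{nodes}. Further atoms give each node a binary \emph{counter} $v\in\mathbb Z_{4M}$, a \emph{direction} $j\in\{0,1\}$, and a triple $(\lambda_-,\lambda,\lambda_+)$ over $\Lambda\cup\{\#\}$. The \emph{position} of the node is $v\bmod M$, and its \emph{colour} is $c=\lfloor v/M\rfloor\in\mathbb Z_4$. There are also atoms $I_0,\dots,I_{|w|}$.

A \emph{child} of a node is a node at distance exactly $1$ whose counter is larger by one modulo~$4$. By distinguishing the four residues, `some child satisfies $A$' and `every child satisfies $A$' are expressible with $\exists^{=1}$. The TBox requires the following of every node.
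\begin{itemize}
\item[(A1)] It has a child, and every child has counter $v+1$. This is expressed bit by bit.
\item[(A2)] At positions below $M-1$, every child has the same direction and a triple starting with $\lambda,\lambda_+$. At position $0$ we have $\lambda_-=\#$, and at position $M-1$ we have $\lambda_+=\#$. The letter $\lambda$ is in $\Lambda$ and contains no rejecting state.
\item[(A3)] At position $M-1$ and odd colour, it has children of both directions.
\item[(A4)] Every node at distance exactly $M$ with colour $c+1$ and direction $j'$ has middle letter $\mathit{next}_{j'}(\lambda_-,\lambda,\lambda_+)$.
\item[(A5)] If $I_k$ holds, then $\lambda$ is letter $k$ of the initial configuration, counting from $0$. If moreover the position is below $M-1$, then every child satisfies $I_{\min(k+1,|w|)}$.
\item[(A6)] At position $0$, it satisfies $\exists^{=1/4}o_c\sqcap\exists^{=2M+1/4}o_{c+2}$, where the $o_c$ for $c\in\mathbb Z_4$ are nominals.
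\end{itemize}
For $\MS_0[=,<]$, we replace (A6) by:
\begin{itemize}
\item[(A6$'$)] At position $0$, it has no node of position $0$ and colour $c+2$ at distance less than $2M$.
\end{itemize}
The TBox has polynomial size. We claim that it has a model containing a node with counter $0$ that satisfies $I_0$ iff $w$ is accepted.

\paragraph{From a model to a strategy tree}
Start at such a node $x_0$ and unfold a tree. At each node choose one child, except that we choose a child of each direction where (A3) applies. On a branch $x_0,x_1,\dots$, consecutive points have distance $1$, and $x_i$ has counter $i\bmod 4M$.

We have $d(x_{kM},x_{(k+2)M})\ge2M$ for all $k$. This is immediate from (A6$'$). Under (A6), it holds because the two points have distances $1/4$ and $2M+1/4$ from $o_{k\bmod4}$. For $0\le i<M$ it follows that
\[ 2M\le i+d(x_{kM+i},x_{(k+1)M+i})+(M-i). \]
The middle term is also at most $M$, so it equals $M$.

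Cut the branch into blocks of $M$ nodes. By (A2), each block has a constant direction and spells a word without a rejecting state, and its triples are the windows of this word. By (A5), the first block spells the initial configuration. By (A4), each later block spells the successor of the previous one that its direction indicates. By (A3), we obtain a strategy tree.

\paragraph{From a strategy tree to a model}
Replace each configuration by a path of $M$ nodes, and join the last node of the path to the first nodes of its successors. All edges have length $1$. The counter of a node is its depth modulo $4M$. Directions, triples and the $I_k$ are assigned as intended, with the $I_k$ holding only in the first block.

Add a circle $\mathbb R/4M\mathbb Z$, and let $o_c$ be its point $cM$. Join each node $x$ by an edge of length $1/4$ to the point $\pi(x)$ of the circle given by its counter. Let $d$ be the shortest-path metric on the nodes and the $o_c$. Write $\tau$ for the distance in the tree and $\|\cdot\|$ for the distance along the circle. Since $\pi$ is non-expansive, nodes $x,y$ satisfy
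\[ d(x,y)=\min\bigl(\tau(x,y),\ \|\pi(x)-\pi(y)\|+\tfrac12\bigr),\qquad d(x,o_c)=\|\pi(x)-cM\|+\tfrac14. \]
This gives (A6), and also (A6$'$) because $d(x,y)\ge\|\pi(x)-\pi(y)\|$.

If $d(x,y)$ is an integer, then $d(x,y)=\tau(x,y)=\|\pi(x)-\pi(y)\|$. In that case $x$ and $y$ lie on a common branch, and their depths differ by $d(x,y)$. Also, adjacent nodes have distance $1$. Hence the children of a node in the sense of the TBox are exactly its children in the tree, and (A4) refers only to descendants $M$ levels down. So (A1)--(A5) hold.\qed

\subsection{Proof of Theorem~\ref{thm:undec}}\label{app:undec}

Let $I$ not be tame. Its complement is then non-empty, and $I$ has infinitely many elements strictly between the infimum and the supremum of the complement. So there are rationals $0\le q<\alpha<\beta<r$ with $[\alpha,\beta]\subseteq I$ and $q,r\notin I$. Put $\eta=(\beta-\alpha)/4$, and choose an integer $P$ with $P\eta\ge q+r$.

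We reduce from the undecidable problem of tiling $\mathbb N\times\mathbb N$ with a given finite set of tiles~\cite{Berger66}. For each colour $c\in\mathbb Z_P^2$ and each tile $t$, take atoms $G_{c,t}$ and $H_{c,t}$. The TBox consists of the following inclusions:
\begin{align}
G_{c,t}&\sqsubseteq\exists^{\le\eta}\textstyle\bigsqcup\{G_{c+(0,1),t'}\mid t'\text{ fits above }t\},\tag{U1}\\
G_{c,t}&\sqsubseteq\exists^{\le\eta}\textstyle\bigsqcup\{H_{c+(1,0),t'}\mid t'\text{ fits to the right of }t\},\tag{U2}\\
H_{c,t}&\sqsubseteq\exists^{\le\alpha}G_{c,t},\tag{U3}\\
H_{c,t}&\sqsubseteq\neg\exists^{I}G_{c,t'}\quad\text{for all }t',\tag{U4}\\
H_{c,t}&\sqsubseteq\neg\exists^{\le\alpha}G_{c,t'}\quad\text{for all }t'\neq t.\tag{U5}
\end{align}
We claim that $\bigsqcup_tG_{(0,0),t}$ is satisfiable over this TBox iff a tiling exists. Pairs $(i,j)$ used as colours are read modulo $P$.

\paragraph{From a model to a tiling}
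We choose points $g_{i,j}\in G_{(i,j),t(i,j)}^{\mathcal I}$ and $h_{i,j}\in H_{(i+1,j),t'(i,j)}^{\mathcal I}$, together with their tiles. Start with a point $g_{0,0}$ in the given concept. Obtain $g_{i,j+1}$ from $g_{i,j}$ by (U1), $h_{i,j}$ from $g_{i,j}$ by (U2), and $g_{i+1,0}$ from $h_{i,0}$ by (U3).

We show $d(h_{i,j},g_{i+1,j})\le\alpha$ by induction on $j$. The case $j=0$ holds by construction. For the inductive step, the path
\[ h_{i,j+1},\ g_{i,j+1},\ g_{i,j},\ h_{i,j},\ g_{i+1,j},\ g_{i+1,j+1} \]
has length at most $\alpha+4\eta=\beta$. By (U4), the distance between its ends is not in $[\alpha,\beta]$, so it is below $\alpha$.

Now (U5) gives $t'(i,j)=t(i+1,j)$. By (U1) and (U2), $t$ is therefore a tiling.

\paragraph{From a tiling to a model}
Given a tiling $t$, take the points
\[ g_{i,j}=(i(q+\eta),\,j\eta),\qquad h_{i,j}=g_{i,j}+(\eta,0) \]
in the plane, with the $\ell_1$ distance truncated at $r$. Put $g_{i,j}$ in $G_{(i,j),t(i,j)}$ and $h_{i,j}$ in $H_{(i+1,j),t(i+1,j)}$. Then (U1) and (U2) hold.

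The point $h_{i,j}$ has distance $q$ from $g_{i+1,j}$, which gives (U3). Any other point $g_{i',j'}$ of the same colour has $\ell_1$ distance at least $P\eta$ from $g_{i+1,j}$. Its $\ell_1$ distance from $h_{i,j}$ is thus at least $P\eta-q\ge r$, so its truncated distance is exactly $r$. Since $q,r\notin I$ and $r>\alpha$, both (U4) and (U5) hold.\qed

\end{document}
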